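\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\p{\partial}
\def\d{\mathop{}\!\mathrm{d}}
\def\ddt{\tfrac{\d}{\d t}}
\def\eps{\varepsilon}
\def\div{\operatorname{div}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}^3}
\def\w{\mathfrak{w}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\TT{\mathcal{T}}
\def\LL{\mathbb{L}}
\def\PP{\mathbb{P}}
\def\Ler{\mathcal{P}}
\def\GG{\boldsymbol{\Gamma}}
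\def\sM{\sqrt{M}}
\def\ee{\mathsf{e}}
\def\bb{\mathsf{b}}
\def\IN{\mathrm{in}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Large-Data Limit of Vlasov-Maxwell-Boltzmann]
{From the Vlasov-Maxwell-Boltzmann System to the Incompressible
Navier-Stokes-Fourier-Maxwell System with Ohm's Law:\\ Large and Ill-Prepared Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the limit from the two-species Vlasov-Maxwell-Boltzmann system on $\T$ to the incompressible Navier-Stokes-Fourier-Maxwell system with Ohm's law, for initial fluctuations that need be neither small nor well prepared. For cutoff hard potentials and small Knudsen number $\eps$, the kinetic solution exists on any time interval on which the fluid solution stays bounded in $H^1$. The interval may be infinite if the conserved quantities are those of the equilibrium. The fields and the non-acoustic moments converge at rate $\eps$, uniformly in time. For well-prepared data the whole solution converges at this rate in the norm of the data, which removes the smallness assumptions from a theorem of Jiang, Luo and Zhang. For planar fluid data of any size the $H^1$ bound is proved, so the limit is global in time.

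\smallskip\noindent\textsc{Keywords}. Vlasov-Maxwell-Boltzmann system; incompressible limit; Ohm's law; large data; acoustic resonances

\smallskip\noindent\textsc{2020 Mathematics Subject Classification}. 35Q20, 35Q61, 35B25, 76P05, 76W05
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The two-species Vlasov-Maxwell-Boltzmann system and its incompressible limit}

Consider a plasma of two species with equal masses and opposite charges. Its densities $F^\pm(t,x,v)$ are defined for $x\in\T=(\R/2\pi\mathbb Z)^3$ and $v\in\R^3$. When the Knudsen and Mach numbers both equal $\eps$, the densities and the fields $E,B$ obey the Vlasov-Maxwell-Boltzmann system
\begin{equation}\label{VMB}\tag{VMB}
\left\{\begin{aligned}
&\eps\p_tF^\pm+v\cdot\nabla_xF^\pm\pm(\eps E+v\times B)\cdot\nabla_vF^\pm=\tfrac1\eps Q(F^\pm,F^++F^-),\\
&\p_tE-\nabla\times B=-\tfrac1{\eps^2}\textstyle\int(F^+-F^-)v\d v,\qquad \div E=\tfrac1\eps\int(F^+-F^-)\d v,\\
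&\p_tB+\nabla\times E=0,\qquad \div B=0 .
\end{aligned}\right.
\end{equation}
The collision operator is
\[
Q(F,H)=\iint_{\R^3\times\mathbb S^2}\big(F(v')H(v_*')-F(v)H(v_*)\big)\,|v-v_*|^\gamma\,
\hat b\big(\omega\cdot\tfrac{v-v_*}{|v-v_*|}\big)\d\omega\d v_*,
\]
where $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$. We assume that $0\le\gamma\le1$, and that $\hat b$ is even, positive almost everywhere, and has integral one over $\mathbb S^2$.

Fluctuations of order $\eps$ around $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ are formally described by the two-fluid incompressible Navier-Stokes-Fourier-Maxwell system
\begin{equation}\label{NSFM}\tag{NSFM}
\left\{\begin{aligned}
&\p_tu_0-\mu\Delta u_0+\Ler\div(u_0\otimes u_0)=\tfrac12\Ler(n_0E_0+j_0\times B_0),&&\div u_0=0,\\
&\p_t\theta_0-\kappa\Delta\theta_0+\div(\theta_0u_0)=0,\\
&\p_tE_0-\nabla\times B_0=-j_0,&&\div E_0=n_0,\\
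&\p_tB_0+\nabla\times E_0=0,&&\div B_0=0 .
\end{aligned}\right.
\end{equation}
Here $\Ler$ is the Leray projection, and $j_0=J(u_0,n_0,E_0,B_0)$ is given by Ohm's law
\[
J(u,n,E,B)=nu+\sigma\big(E-\tfrac12\nabla n+u\times B\big).
\]
The constants $\mu,\kappa,\sigma>0$ are defined in \eqref{coef}. We write $U_0=(u_0,\theta_0,n_0,E_0,B_0)$. The purpose of this paper is to prove the limit, with a rate, for fluctuations and fields of arbitrary size.

\subsection{Historical remarks}

Global smooth solutions of the unscaled system near $M$ were constructed by Guo \cite{Guo03}. Ars\'enio and Saint-Raymond \cite{AS} studied its incompressible limits for renormalized solutions, with \eqref{NSFM} understood in the dissipative sense. For smooth solutions, Jiang and Luo \cite{JL22} obtained uniform bounds and convergence for small data; see also \cite{Zh}.

Our starting point is the theorem of Jiang, Luo and Zhang \cite{JLZ}. They take a solution of \eqref{NSFM} that is small in $H^{N+5}$, $N\ge4$, and kinetic data given by its Hilbert expansion plus $\eps$ times a remainder that is small in $H^{N+1}$. They show that the remainder stays bounded for all time. Later, Yang and Zhong \cite{YZ} treated hard spheres in $\R^3$ by spectral analysis. For small data with nine derivatives they obtained the rate $\eps|\ln\eps|$ in the well-prepared case, and $\eps|\ln\eps|^2$ up to an initial layer in general. Soft and non-cutoff kernels are covered in \cite{JLei,XZGW}, and the one-species non-cutoff system in \cite{LXZ}. All these results on smooth solutions assume small data.

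For the Boltzmann equation without fields, large fluid solutions were reached by De Masi, Esposito and Lebowitz \cite{DEL} on finite intervals, and by Gallagher and Tristani \cite{GT} on finite or infinite ones; see \cite{CGT} for rough data. On the torus these works concern well-prepared data. Ill-prepared data are treated in \cite{GT} in the whole space, where sound waves disperse.

On the torus sound waves persist and resonate. In the low Mach number limit of fluid equations this has been studied through the filtering method of Schochet \cite{Sch}. Masmoudi \cite{Mas01} and Danchin \cite{Dan} showed that the averaged viscous acoustic equation is globally regular, because its resonances are one-dimensional. Jiang and Levermore \cite{JLev} extended this to heat-conducting gases. We use their observation at the kinetic level.

\subsection{Fluctuations and general initial data}

Write $F^\pm=M+\eps\sM g^\pm$ and $G=(g^+,g^-)^\top$; the dependence on $\eps$ is not displayed. Let $\TT=\operatorname{diag}(1,-1)$, $\TT_1=(1,-1)^\top$, $\TT_2=(1,1)^\top$, and
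\begin{gather*}
\Gamma(\varphi,\psi)=\tfrac2{\sM}Q(\sM\varphi,\sM\psi),\qquad
\GG(G,H)^\pm=\Gamma\big(g^\pm,\tfrac12H\cdot\TT_2\big),\\
\LL G=-\GG(G,\sM\TT_2)-\GG(\sM\TT_2,G),\\
\Omega_B=(v\times B)\cdot\nabla_v,\qquad
\F_{E,B}=\TT\big(\tfrac1\eps\Omega_B+E\cdot(\nabla_v-\tfrac v2)\big).
\end{gather*}
With $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\d v)$, system \eqref{VMB} becomes
\begin{gather}
\p_tG+\tfrac1\eps v\cdot\nabla_xG+\tfrac1{\eps^2}\LL G-\tfrac1\eps E\cdot v\sM\TT_1
=\tfrac1\eps\GG(G,G)-\F_{E,B}G,\label{G}\\
\p_tE-\nabla\times B=-j,\quad \p_tB+\nabla\times E=0,\quad \div E=n,\quad\div B=0,\label{Max}
\end{gather}
where $n=\langle G,\sM\TT_1\rangle$ and $j=\frac1\eps\langle G,v\sM\TT_1\rangle$. The orthogonal projection onto $\ker\LL$ is
\[
\PP G=\big(\rho+u\cdot v+\theta\tfrac{|v|^2-3}2\big)\sM\TT_2+\tfrac12n\sM\TT_1,
\]
and $G^\perp=G-\PP G$. The torus carries its normalized measure, and a bar denotes the mean. We separate the \emph{acoustic part} $a$ and the \emph{slow part} $U$:
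\begin{equation}\label{split}
\begin{gathered}
a=(p,z),\qquad p=\rho+\theta-\bar\rho-\bar\theta,\quad z=u-\Ler u,\\
U=(\tilde u,\vartheta,n,E,B),\qquad \tilde u=\Ler u,\quad\vartheta=\theta-\tfrac25p .
\end{gathered}
\end{equation}

The data $(G^\IN,E^\IN,B^\IN)$ may depend on $\eps$, and always satisfy the two divergence constraints in \eqref{Max}. Their slow part is denoted by $U^\IN$. For results on $[0,\infty)$ we require, as in \cite{JLZ}, that the conserved quantities be those of $(M,0,0)$:
\begin{equation}\label{norm}
\bar\rho=0,\qquad 2\bar u+\overline{E\times B}=0,\qquad 6\bar\theta+\eps\,\overline{|E|^2+|B|^2}=0,\qquad\bar B=0 .
\end{equation}
The corresponding condition for the fluid is
\begin{equation}\label{norm0}
2\bar u_0+\overline{E_0\times B_0}=0,\qquad\bar\theta_0=0,\qquad\bar B_0=0 .
\end{equation}
Both conditions propagate from $t=0$.

\subsection{Notations and main results}

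Let $\w=(1+|v|^2)^{1/2}$ and $\p^\alpha_\beta=\p_x^\alpha\p_v^\beta$. The collision frequency $\nu=2\int|v-v_*|^\gamma M(v_*)\d v_*$ is comparable to $\w^\gamma$, and its derivatives of positive order are bounded. We write $|\cdot|_2$, $|\cdot|_\nu$, $|\cdot|_{1/\nu}$ for the norms of $L^2(\d v)$, $L^2(\nu\d v)$, $L^2(\nu^{-1}\d v)$. The norm and scalar product of $H^m_x$ or $H^m_xL^2_v$ are $\|\cdot\|_m$ and $(\cdot,\cdot)_m$, and $\|G\|_{m,\nu}=\|\nu^{1/2}G\|_m$.

Throughout, $s\ge4$ is an integer and $l\ge2$. We take $q_0=0$ if $\gamma=1$, and fix any $q_0\in(0,\frac1{16}]$ if $\gamma<1$.

\begin{definition}[Energy, dissipation and weighted norm]
For $2\le m\le s$ and $0\le q\le q_0$, set
\begin{gather*}
\E_m(G,E,B)=\|G\|_m^2+\|(E,B)\|_m^2,\\
\D_m(G,E,B)=\tfrac1{\eps^2}\|G^\perp\|_{m,\nu}^2+\|G\|_m^2+\|(E,B)\|_{m-1}^2,\\
\|G\|_{X^m(q)}^2=\sum_{|\alpha|+|\beta|\le m}\|w_{|\alpha|+|\beta|}\p^\alpha_\beta G\|_0^2,
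\qquad w_k=\w^{l+(1-\gamma)(s-k)}e^{q\w^2}.
\end{gather*}
\end{definition}

\begin{theorem}\label{thm1}
Let $0<T\le\infty$, and let $U_0\in C([0,T);H^s)$ solve \eqref{NSFM} with
\begin{equation}\label{H1}
\sup_{0\le t<T}\|U_0(t)\|_1<\infty .
\end{equation}
If $T=\infty$, assume \eqref{norm0}. For every $R>0$ there are $\eps_0,d_0,C,c>0$ with the following property. Suppose that $0<\eps\le\eps_0$,
\begin{equation}\label{data}
\|G^\IN\|_{X^s(q_0)}+\|(E^\IN,B^\IN)\|_s\le R,\qquad d:=\|U^\IN-U_0(0)\|_{s-2}\le d_0,
\end{equation}
and that the data satisfy \eqref{norm} if $T=\infty$. Then \eqref{G}--\eqref{Max} has exactly one solution on $[0,T)$ such that
\begin{equation}\label{est1}
\sup_{t<T}\big(\|G\|^2_{X^s(q_0/2)}+\|(E,B)\|_s^2\big)+\int_0^T\D_s(G,E,B)\d t\le C .
\end{equation}
The densities $F^\pm$ are nonnegative if they are so initially. The slow part satisfies
\begin{equation}\label{est2}
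\sup_{t<T}\|U-U_0\|_{s-2}^2+\int_0^T\|U-U_0\|_{s-2}^2\d t\le C(\eps+d)^2 .
\end{equation}
The microscopic and acoustic parts satisfy, for $t<T$,
\begin{equation}\label{est3}
\|G^\perp(t)\|_{s-1}\le C\big(\eps+e^{-ct/\eps^2}\big),\qquad
\Big\|\int_0^ta\d t'\Big\|_s\le C\eps(1+\sqrt t).
\end{equation}
\end{theorem}

For well-prepared data no derivative is lost on the remainder. Let
\[
G_0=\big(u_0\cdot v+\theta_0\tfrac{|v|^2-5}2\big)\sM\TT_2+\tfrac12n_0\sM\TT_1,
\]
and let $G_1$ be the corrector defined in \eqref{G1}.

\begin{theorem}\label{thm2}
Let $T$ and $U_0$ be as in Theorem \ref{thm1}, with $U_0(0)\in H^{s+2}$. For every $R>0$ there are $\eps_0,C>0$ with the following property. Suppose that $0<\eps\le\eps_0$,
\[
\|G^\IN-G_0(0)\|_{X^s(q_0)}+\|(E^\IN-E_0(0),B^\IN-B_0(0))\|_s\le R\eps,
\]
and that the data satisfy \eqref{norm} if $T=\infty$. Then the solution exists on $[0,T)$ and has the form
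\[
G=G_0+\eps G_1+\eps G_R,\qquad E=E_0+\eps E_R,\qquad B=B_0+\eps B_R,
\]
where
\[
\sup_{t<T}\big(\|G_R\|^2_{X^s(q_0/2)}+\|(E_R,B_R)\|^2_s\big)+\int_0^T\D_s(G_R,E_R,B_R)\d t\le C .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $U_0(0)\in H^s$ satisfy \eqref{norm0} and the constraints in \eqref{NSFM}. Suppose that either
\begin{enumerate}
\item $U_0(0)$ does not depend on $x_3$, and is of arbitrary size; or
\item $\|U_0(0)\|_1$ is smaller than a constant depending only on $\mu,\kappa,\sigma$.
\end{enumerate}
Then \eqref{H1} holds with $T=\infty$. Thus Theorem \ref{thm1}, and Theorem \ref{thm2} if $U_0(0)\in H^{s+2}$, apply globally in time.
\end{corollary}

\begin{remark}
(i) Theorem \ref{thm2} with $s=N+1$ corresponds to the theorem of \cite{JLZ}. Neither the fluid solution nor the remainder has to be small, and the fluid data need $s+2$ derivatives instead of at least $s+4$. The velocity weights are different. Ours also act on the highest spatial derivatives, and for $\gamma<1$ they contain a Gaussian factor with an arbitrarily small exponent. The proof in \cite{JLZ} uses polynomial weights and absorbs the factor $|v|$ of the force into $\nu$, a step that we can justify only when $\gamma=1$.

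(ii) The order $\eps$ of $G-G_0$ in Theorem \ref{thm2} is sharp whenever $j_0\not\equiv0$. Indeed $\|G-G_0\|_0\gtrsim\eps\|j\|_0$, and $j\to j_0$ in distributions by Amp\`ere's law.

(iii) In Corollary \ref{cor}(1) the acoustic and microscopic data may be large and three-dimensional. For general large three-dimensional fluid data \eqref{H1} remains a hypothesis. It cannot be omitted, since it follows from \eqref{est1}--\eqref{est2}.

(iv) The case $F^+=F^-$, $E=B=0$ is the Boltzmann equation. For it, Theorem \ref{thm1} covers large ill-prepared data on the torus, which are not treated in \cite{GT,CGT}.
\end{remark}

\subsection{Main ideas and novelties}

The small-data proofs end with an inequality such as $\ddt\E+\D\le C\E\D$, which gives nothing for large data. We replace it by two implications, involving a squared low-order norm $\Lambda(t)$ of the solution.

First, $\int\Lambda\d t\le A$ implies that the high norms are bounded by a constant $K$ depending on $A$. This rests on tame estimates, and on the fact that the weighted norm relaxes on the time scale $\eps^2$ to a size set by $\E_s$. When $\gamma<1$, the growth in $v$ of the force is paid for by a decreasing exponent $q(t)$, an idea used in \cite{DYZ}. A large magnetic field would exhaust $q$. We prevent this by attaching a small factor $\eta$ to each spatial derivative, which reduces the cost to $O(\eta^2A)$.

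Second, any bound $K$ on the high norms implies $\int\Lambda\d t\le A_0$ for small $\eps$ and $d$, with $A_0$ \emph{independent of $K$}. For the slow part, every term containing $a$ is, up to $O(\eps)$, either a gradient or $\eps$ times a time derivative. This follows Lions and Masmoudi \cite{LM}, and Cheng \cite{Ch} used such identities to obtain a rate for ill-prepared fluid data. For the acoustic part, we average the cubic terms of the energy identities and use the collinearity of resonances \cite{Mas01,Dan,JLev}. The choice $A=A_0+1$ closes the argument.

The linear dissipation estimate adapts \cite{Guo06,DS} and uses the kinetic Ohm's law as in \cite{JL22,JLZ}. The cancellation \eqref{cancel} is also taken from \cite{JLZ}.

\subsection{Organization of this paper}

Section \ref{S2} derives the moment equations and the corrector. Section \ref{S3} collects estimates for the collision operators and the fluid system. Section \ref{S4} states the uniform estimates and deduces the theorems, and Section \ref{S5} proves these estimates. The appendices treat the fluid system and local existence.

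\section{Formal Analysis: Moment Equations and Hilbert Expansion}\label{S2}

All identities in this section are exact. Their error terms are estimated later.

\subsection{Derivation of limit equations}

Write $G=f\TT_2+\frac12h\TT_1$. Then
\[
\LL G=Lf\,\TT_2+\tfrac12L_1h\,\TT_1,\qquad
\GG(G,G)=\Gamma(f,f)\TT_2+\tfrac12\Gamma(h,f)\TT_1\in(\ker\LL)^\perp,
\]
where $L_1h=-\Gamma(h,\sM)$ and $Lf=L_1f-\Gamma(\sM,f)$. Let
\begin{gather*}
\A=(v\otimes v-\tfrac13|v|^2I)\sM,\qquad\B=\tfrac12(|v|^2-5)v\sM,\\
\widehat\A=L^{-1}\A,\qquad\widehat\B=L^{-1}\B,\qquad\widehat\Phi=L_1^{-1}(v\sM),
\end{gather*}
the inverses being taken orthogonally to the kernels. Set
\begin{equation}\label{coef}
\mu=\tfrac1{10}\sum_{i,k}\langle\widehat\A_{ik},\A_{ik}\rangle,\qquad
\kappa=\tfrac2{15}\sum_i\langle\widehat\B_i,\B_i\rangle,\qquad
\sigma=\tfrac23\sum_i\langle\widehat\Phi_i,v_i\sM\rangle .
\end{equation}
With $\Pi=\frac1\eps\langle\A,f\rangle$ and $\Theta=\frac1\eps\langle\B,f\rangle$, the projection of \eqref{G} on $\ker\LL$ reads
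\begin{equation}\label{cons}
\begin{aligned}
&\p_t\rho+\tfrac1\eps\div u=0,&&
\p_tu+\tfrac1\eps\nabla(\rho+\theta)+\div\Pi=\tfrac12(nE+j\times B),\\
&\p_tn+\div j=0,&&
\p_t\theta+\tfrac2{3\eps}\div u+\tfrac23\div\Theta=\tfrac\eps3E\cdot j .
\end{aligned}
\end{equation}

To compute the fluxes, rewrite \eqref{G} as $\frac1\eps\LL G=\Psi(\PP G,E,B)-\eps\p_tG+\mathcal R$, where
\begin{align*}
\Psi(G,E,B)&=\GG(G,G)-v\cdot\nabla_xG+E\cdot v\sM\TT_1-\TT\Omega_BG,\\
\mathcal R&=\GG(G,G)-\GG(\PP G,\PP G)-v\cdot\nabla_xG^\perp-\TT\Omega_BG^\perp-\eps\TT E\cdot(\nabla_v-\tfrac v2)G .
\end{align*}
Since $\Omega_B$ annihilates radial functions,
\begin{equation}\label{cancel}
\TT\Omega_B\PP G=-(u\times B)\cdot v\sM\TT_1,\qquad\text{and so}\qquad\PP\TT\Omega_B\PP=0 .
\end{equation}
For $\varphi\in\ker L$ we have $\Gamma(\sM,\varphi)=L_1\varphi$. Also $\Gamma(\varphi,\varphi)=\frac12L(\varphi^2/\sM)$, as one sees by differentiating $Q(F,F)=0$ twice along a family of Maxwellians. Test the equation with $Z=(\frac12\widehat\A\TT_2,\frac12\widehat\B\TT_2,\widehat\Phi\TT_1)$. Rotational invariance and Gaussian integration give
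\begin{equation}\label{flux}
\begin{pmatrix}\Pi\\ \Theta\\ j\end{pmatrix}
=\begin{pmatrix}u\otimes u-\frac13|u|^2I-\mu\Sigma(u)\\ \frac52(\theta u-\kappa\nabla\theta)\\ J(u,n,E,B)\end{pmatrix}
-\eps\p_t\langle Z,G^\perp\rangle+\langle Z,\mathcal R\rangle,
\end{equation}
where $\Sigma(u)=\nabla u+\nabla u^\top-\frac23\div u\,I$. The column on the right is $\langle Z,\Psi(\PP G,E,B)\rangle$.

In the variables \eqref{split}, equations \eqref{cons} give
\begin{gather}
\p_t\tilde u=\Ler\big(\tfrac12(nE+j\times B)-\div\Pi\big),\qquad
\p_t\vartheta=-\tfrac25\div\Theta+\tfrac\eps5E\cdot j+\tfrac{2\eps}{15}\overline{E\cdot j},\label{slow}\\
\p_ta+\tfrac1\eps\mathcal Wa=S,\qquad \mathcal Wa=(\tfrac53\div z,\nabla p),\label{fast}
\end{gather}
where $S=(S_p,S_z)$ and
\[
S_p=-\tfrac23\div\Theta+\tfrac\eps3(E\cdot j-\overline{E\cdot j}),\qquad
S_z=(I-\Ler)\big(\tfrac12(nE+j\times B)-\div\Pi\big).
\]
If $a$, the last two terms of \eqref{flux} and the terms $\eps E\cdot j$ are dropped, \eqref{slow} and \eqref{Max} become \eqref{NSFM}.

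\subsection{Truncated Hilbert expansion}\label{S2.2}

This subsection is needed only for Theorem \ref{thm2}. Let $(\Pi_0,\Theta_0,j_0)$ be the column on the right of \eqref{flux} evaluated at $U_0$. Since $\div u_0=0$ and the density of $G_0$ is $-\theta_0$, we have $\PP\Psi(G_0,E_0,B_0)=0$. Define
\begin{equation}\label{G1}
\begin{gathered}
G_1=\LL^{-1}\Psi(G_0,E_0,B_0)+(\rho_1+u_1\cdot v)\sM\TT_2,\\
u_1=\nabla\Delta^{-1}\p_t\theta_0,\qquad
\rho_1=\Delta^{-1}\div\big(\tfrac12(n_0E_0+j_0\times B_0)-\div\Pi_0\big).
\end{gathered}
\end{equation}
Then $G_*=G_0+\eps G_1$ has charge $n_0$ and fluxes exactly $(\Pi_0,\Theta_0,j_0)$. Hence $(G_*,E_0,B_0)$ satisfies \eqref{Max}. It satisfies \eqref{G} with an extra term $S_*$ on the right, and $S_*$ contains no negative power of $\eps$. Inserting the moments of $G_*$ in \eqref{cons} and using \eqref{NSFM}, we find that the $(\rho,u,\theta,n)$-moments of $S_*$ are
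\begin{equation}\label{PS}
\eps\big(\p_t\rho_1,\ \p_tu_1,\ -\tfrac13E_0\cdot j_0,\ 0\big).
\end{equation}

\section{Preliminaries}\label{S3}

We use the following standard inequalities on $\T$:
\begin{align}
\|\varphi\psi\|_0&\lesssim\|\varphi\|_r\|\psi\|_{r'}&&(r,r'\ge0,\ r+r'>\tfrac32),\label{prod}\\
\|\p^\alpha\varphi\,\p^{\alpha'}\psi\|_0&\lesssim\|\varphi\|_{L^\infty}\|\psi\|_m+\|\varphi\|_m\|\psi\|_{L^\infty}&&(|\alpha|+|\alpha'|\le m),\label{moser}\\
\|\varphi\|_{L^\infty}^2&\lesssim\|\varphi\|_1\|\varphi\|_2 .\label{agmon}
\end{align}
They also hold for Hilbert-valued functions, with products replaced by products of norms.

\subsection{Estimates on collision operators}

Write $\LL=\nu-\K$. We quote two classical facts. First, $\K$ is compact from $L^2(\nu\d v)$ to $L^2(\nu^{-1}\d v)$; see \cite{Grad}, and \cite{LS} for integrable $\hat b$. Second, $\LL$ is symmetric and, see \cite{Guo03,AS},
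\begin{equation}\label{coer}
\langle\LL G,G\rangle\ge c|G^\perp|_\nu^2 .
\end{equation}

In this subsection $w=\w^\ell\tilde w$ and $\tilde w=e^{q\w^2}$, with $0\le\ell\le\ell_0$ and $0\le q\le\frac1{16}$. Constants are uniform in $\ell$ and $q$. Let $\mathscr S$ be the space of functions $\zeta(v)$ such that $e^{\w^2/16}\zeta$ is a Schwartz function. The integral defining $\Gamma$ contains a factor $\sM(v_*)$; let $\Gamma_\phi$ be the operator with $\phi(v_*)$ in its place. Taking $v_*-v$ as the variable of integration shows that
\begin{equation}\label{leib}
\p_\beta\Gamma(\varphi,\psi)=\sum_{\beta_0+\beta_1+\beta_2=\beta}
\tfrac{\beta!}{\beta_0!\beta_1!\beta_2!}\,\Gamma_{\p_{\beta_0}\sM}(\p_{\beta_1}\varphi,\p_{\beta_2}\psi).
\end{equation}

\begin{lemma}\label{Lgamma}
For $\phi\in\mathscr S$,
\begin{align}
|w\Gamma_\phi(\varphi,\psi)|_{1/\nu}&\lesssim
|w\varphi|_\nu|\tilde w\psi|_2+|w\varphi|_2|\tilde w\psi|_\nu
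+|\tilde w\varphi|_\nu|w\psi|_2+|\tilde w\varphi|_2|w\psi|_\nu,\label{tri1}\\
|\langle\Gamma_\phi(\varphi,\psi),\zeta\rangle|&\lesssim|\varphi|_2|\psi|_2|\w\zeta|_2 .\label{tri2}
\end{align}
These bounds hold for the gain and loss parts separately. For the loss part, the first term on the right of \eqref{tri1} suffices.
\end{lemma}

\begin{proof}
The loss part is bounded pointwise by $C\nu|\varphi||\psi|_2$. For the gain part, conservation of energy gives $w(v)\lesssim w(v')\tilde w(v_*')+\tilde w(v')w(v_*')$, so it is enough to take $w=\tilde w=1$. The Cauchy-Schwarz inequality and the change of variables $(v,v_*)\mapsto(v',v_*')$ bound its pairing with $\zeta$ by
\[
C\Big(\iint|v-v_*|^{r}\varphi(v)^2\psi(v_*)^2\Big)^{1/2}
\Big(\iint|v-v_*|^{2\gamma-r}\phi(v_*)^2\zeta(v)^2\Big)^{1/2}.
\]
Take $r=\gamma$ for \eqref{tri1} and $r=0$ for \eqref{tri2}.
\end{proof}

The next splitting is in the spirit of \cite{GMM}.

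\begin{lemma}\label{LK}
Given $\ell_0$, one can write $\K=\K'+\K''$ so that, for every $\beta$,
\[
|w\p_\beta\K'G|_{1/\nu}\le\tfrac18|w\p_\beta G|_\nu+C_\beta\sum_{\beta'<\beta}|w\p_{\beta'}G|_\nu,
\qquad|w\p_\beta\K''G|_2\le C_\beta|G|_2 .
\]
Moreover, $\LL^{-1}$ maps $\mathscr S\cap(\ker\LL)^\perp$ into $\mathscr S$. In particular $Z\in\mathscr S$.
\end{lemma}

\begin{proof}
Let $\mathcal M_r$ be mollification at scale $1/r$, followed by a smooth cutoff equal to one for $|v|\le r$ and to zero for $|v|\ge2r$. On the support of its kernel, $|v|^2$ varies by a bounded amount. Hence $\mathcal M_r$ is bounded for the norm $|w^2\cdot|_{1/\nu}$, uniformly in $r\ge1$. By \eqref{tri1} with the weight $w^2$, whose proof is the same, and since $2q<\frac14$,
\[
|w^2(I-\mathcal M_r)\K G|_{1/\nu}\le C|w^2G|_\nu .
\]
By compactness, $|(I-\mathcal M_r)\K G|_{1/\nu}\le o(1)|G|_\nu$ as $r\to\infty$. Interpolation between weighted $L^2$ spaces gives $|w(I-\mathcal M_r)\K G|_{1/\nu}\le\frac18|wG|_\nu$ for a large $r$. Put $\K'=(I-\mathcal M_r)\K$ and $\K''=\mathcal M_r\K$. By \eqref{leib} and \eqref{tri1}, the commutator $[\p_\beta,\K']$ is bounded by the stated lower-order terms. The bound for $\K''$ follows from \eqref{tri2}.

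Now let $G=\LL^{-1}\zeta\in L^2(\nu\d v)$ with $\zeta\in\mathscr S$. Then $(I-\nu^{-1}\K')G=\nu^{-1}(\zeta+\K''G)$. Given $m$ and $w$, the operator $\nu^{-1}\K'$ is a contraction both for $|\cdot|_\nu$ and for $\sum_{|\beta|\le m}\delta^{|\beta|}|w\p_\beta\cdot|_\nu$, if $\delta$ is small. The Neumann series shows that the second norm of $G$ is finite. Since $m$ and $\ell_0$ are arbitrary, $G\in\mathscr S$.
\end{proof}

\subsection{Energy bounds for the NSFM system}

For $Y=(u,\theta,n,E,B)$ let $\mathsf D_m(Y)=\|Y\|_m^2+\|(u,\theta,n)\|_{m+1}^2$. Consider the linear system
\begin{equation}\label{linfl}
\begin{aligned}
&\p_tu-\mu\Delta u=F_1,&&\p_tE-\nabla\times B+\sigma(E-\tfrac12\nabla n)=F_3,&&\div E=n,\\
&\p_t\theta-\kappa\Delta\theta=F_2,&&\p_tB+\nabla\times E=F_4,&&\div B=0,
\end{aligned}
\end{equation}
and put $\|F\|_{(m)}=\|(F_1,F_2)\|_{m-1}+\|(F_3,F_4)\|_m$.

\begin{lemma}\label{Llinfl}
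For each integer $m\ge1$ there is a quadratic form $\mathsf E_m(Y)\sim\|Y\|_m^2$ such that solutions of \eqref{linfl} satisfy
\[
\ddt\mathsf E_m(Y)+c\,\mathsf D_m(Y)\le C\big(\|F\|_{(m)}^2+|(\bar u,\bar\theta,\bar B)|^2\big).
\]
\end{lemma}

System \eqref{NSFM} is \eqref{linfl} with $F=\mathcal N(Y)$, where
\[
\mathcal N(Y)=\big(\Ler[\tfrac12(nE+J\times B)-\div(u\otimes u)],\ -\div(\theta u),\ -nu-\sigma u\times B,\ 0\big).
\]
For $m\ge2$ the space $H^m$ is an algebra. So, with $y=\|Y\|_m+\|Y'\|_m$,
\begin{equation}\label{lip}
\|\mathcal N(Y)-\mathcal N(Y')\|_{(m)}\le Cy(1+y)\|Y-Y'\|_m .
\end{equation}
By contraction, \eqref{NSFM} has a unique local solution in $H^m$, and it continues as long as its $H^m$ norm is bounded.

\begin{lemma}\label{Lfluid}
Let $T$ and $U_0$ be as in Theorem \ref{thm1}. If $U_0(0)\in H^m$ for an integer $m\ge2$, then
\[
\sup_{t<T}\|U_0\|_m^2+\int_0^T\mathsf D_m(U_0)\d t<\infty .
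\]
\end{lemma}

These two lemmas and Corollary \ref{cor} are proved in Appendix \ref{AppA}.

\section{Uniform Bounds for Large Data: Proof of Main Theorems}\label{S4}

Fix $T$, $U_0$ and $R$ as in Theorem \ref{thm1}. Constants may depend on them, on $s,l,q_0$ and on the collision kernel. They do not depend on $\eps$, or on the time $T_1<T$ up to which the solution is considered. The low-order quantity announced in the introduction is
\[
\Lambda=\|(E,B)\|_{W^{1,\infty}}^2+\|B\|_2^2+[G]^2,\qquad
[G]=\sup_x\big(|\w G|_2+|\w\nabla_vG|_2\big).
\]

\subsection{Pure spatial derivative estimates}

Let $\|N\|_{m,*}=\sum_\zeta\|\langle N,\zeta\rangle\|_m$, where $\zeta$ runs over the components of $Z$ and a basis of $\ker\LL$.

\begin{lemma}\label{Llin}
Let $2\le m\le s$ and $\eps\le1$. Suppose that $(H,\ee,\bb)$ solves \eqref{G}--\eqref{Max}, with the right-hand side of \eqref{G} replaced by $N$. There is a quadratic form $\widetilde\E_m\sim\E_m$ such that
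\[
\ddt\widetilde\E_m(H,\ee,\bb)+c\,\D_m(H,\ee,\bb)
\le2(N,H)_m+C\eps^2\|N\|_{m-1,*}^2+C\big(|\overline{\PP H}|_2^2+|\bar\bb|^2\big).
\]
\end{lemma}

\begin{lemma}\label{Lforce}
For $2\le m\le s$,
\begin{align*}
|(\F_{E,B}H,H)_m|\lesssim{}&\big(\|(E,B)\|_{W^{1,\infty}}\|H\|_{X^m(0)}+\|(E,B)\|_m[H]\big)
\big(\|H\|_m+\tfrac1\eps\|H^\perp\|_m\big)\\
&+\tfrac1\eps\|H^\perp\|_2\|B\|_m\|H\|_m .
\end{align*}
\end{lemma}

Both lemmas are proved in \S\ref{S5.1}.

\subsection{Mixed derivatives in weighted norms}

For $\eta,\delta\in(0,1]$ and $q=q(t)$, define a norm equivalent to that of $X^m(q)$ by
\[
\tn H_m^2=\sum_{|\alpha|+|\beta|\le m}\eta^{2|\alpha|}\delta^{2|\beta|}\|w_{|\alpha|+|\beta|}\p^\alpha_\beta H\|_0^2 .
\]
We write $\tn H_{m,\varrho}$ when the measure $\d v$ is replaced by $\varrho(v)\d v$. If $\gamma<1$, a Lipschitz function $q(t)\in[0,q_0]$ is called \emph{admissible} when
\begin{equation}\label{adm}
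\tfrac18q_0e^{-t}\le-q'(t)-C_0\eta^2\|(E,B)(t)\|_{W^{1,\infty}}^2\le\tfrac14q_0e^{-t}.
\end{equation}
If $\gamma=1$, the admissible function is $q\equiv0$.

\begin{lemma}\label{Lweight}
There are $\delta$ and $C_0$ independent of $\eta$, and for each $\eta$ a number $c_\eta>0$, such that the following holds for $2\le m\le s$. First,
\begin{gather}
\tn{\K H}_{m,1/\nu}\le\tfrac14\tn H_{m,\nu}+C\|H\|_m,\label{wK}\\
\tn{\GG(G,H)}_{m,1/\nu}\le C_\eta\big(\tn G_{m,\nu}\tn H_m+\tn G_m\tn H_{m,\nu}\big).\label{wG}
\end{gather}
Next, suppose that $q$ is admissible and $\eps(1+\|(E,B)\|_s)\le c_\eta$. If
$(\p_t+\frac1\eps v\cdot\nabla_x+\F_{E,B}+\frac\nu{\eps^2})H=N$, then
\begin{equation}\label{wT}
\ddt\tn H_m^2+\tfrac3{2\eps^2}\tn H_{m,\nu}^2+\tfrac14q_0e^{-t}\tn H_{m,\w^2}^2
\le2\tn N_{m,1/\nu}\tn H_{m,\nu}.
\end{equation}
The same statements hold with $l$ replaced by $l-2$.
\end{lemma}

The proof is in \S\ref{S5.2}. We record a consequence of \eqref{wK} and \eqref{wT}. Suppose that
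\[
(\p_t+\tfrac1\eps v\cdot\nabla_x+\F_{E,B}+\tfrac1{\eps^2}\LL)H=N,\qquad
\eps^2\tn N_{m,1/\nu}\le\tfrac18\tn H_{m,\nu}+\phi(t).
\]
Then Young's inequality gives
\begin{equation}\label{relax}
\ddt\tn H_m^2+\tfrac1{2\eps^2}\tn H_{m,\nu}^2\le\tfrac C{\eps^2}\big(\|H\|_m^2+\phi^2\big).
\end{equation}

\begin{proposition}\label{Phigh}
Given $A>0$, there are $\eta,K,\eps_1>0$ with the following property. Let $\eps\le\eps_1$. Let $(G,E,B)$ be a solution on $[0,T_1]$ with data as in Theorem \ref{thm1}, and let $q$ be admissible with $q(0)=q_0$. If
\begin{equation}\label{boot}
\int_0^{T_1}\Lambda\d t\le A,\qquad\sup_{[0,T_1]}\big(\tn G_s^2+\|(E,B)\|_s^2\big)\le\tfrac1\eps,
\end{equation}
then $q\ge q_0/2$ and
\begin{equation}\label{Kbd}
\sup_{[0,T_1]}\big(\tn G_s^2+\E_s\big)+\int_0^{T_1}\big(\D_s+\|G\|_{X^3(0)}^2\big)\d t\le K .
\end{equation}
\end{proposition}

\begin{proof}
Take $\eta=1$ if $\gamma=1$. Otherwise take $C_0\eta^2A\le q_0/4$, so that \eqref{adm} gives $q\ge q_0/2$. Constants may now depend on $\eta$.

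By \eqref{boot} and \eqref{wG}, for small $\eps$ we can apply \eqref{relax} to $H=G$ with $\phi=C\eps\|E\|_m$. Since $\nu$ is bounded below and $3\le s-1$, this gives
\begin{equation}\label{slave}
\tn{G(t)}_m^2\le CR^2+C\sup_{[0,t]}\E_m,\qquad
\int_0^{T_1}\tn G_3^2\d t\le CR^2+C\int_0^{T_1}\D_s\d t .
\end{equation}

Next apply Lemma \ref{Llin} with $N=\frac1\eps\GG(G,G)-\F_{E,B}G$. Since $\PP\GG(G,G)=0$, Lemma \ref{Lgamma} and \eqref{moser} yield
\[
\tfrac1\eps|(\GG(G,G),G)_m|\le C\Lambda^{1/2}\tn G_m\D_m^{1/2},\qquad
\eps^2\|N\|_{m-1,*}^2\le C\Lambda\E_m .
\]
In the second bound, $\nabla_v$ is moved onto the test function. The force term is estimated by Lemma \ref{Lforce}. The last term in that lemma is at most $C(\Lambda\E_2\D_2)^{1/2}$ if $m=2$, and at most $C(\D_2\E_s\D_s)^{1/2}$ if $m=s$. The squared means are at most $C\E_m$ if $T<\infty$, and at most $C\Lambda\E_m$ if $T=\infty$, by \eqref{norm}. Let $\iota=1$ in the first case and $\iota=0$ in the second. We obtain
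\begin{align*}
\ddt\widetilde\E_2+c\D_2&\le C(\iota+\Lambda)\big(\E_2+\tn G_2^2\big),\\
\ddt\widetilde\E_s+c\D_s&\le C(\iota+\Lambda+\D_2)\big(\E_s+\tn G_s^2\big).
\end{align*}
Insert \eqref{slave} and apply Gr\"onwall's lemma to $\sup_{[0,t]}\E_m+\int_0^t\D_m$. The first line bounds $\int\D_2$ in terms of $A$. The second line and \eqref{slave} then give \eqref{Kbd}.
\end{proof}

\subsection{Estimates on the slow and acoustic parts}

In this subsection we assume \eqref{Kbd} with an arbitrary constant $K$. Constants that depend on $K$ are written $C_K$.

\begin{lemma}\label{Lslow}
The slow part satisfies
\[
\sup_{[0,T_1]}\|U-U_0\|_{s-2}^2+\int_0^{T_1}\|U-U_0\|_{s-2}^2\d t\le C_K(\eps+d)^2 .
\]
Moreover, $\|\int_0^ta\d t'\|_s\le C_K\eps(1+\sqrt t)$ for $t\le T_1$.
\end{lemma}

\begin{lemma}\label{Lac}
Suppose also that $\sup_{[0,T_1]}\|U\|_2^2+\int_0^{T_1}\|U\|_2^2\d t\le\Xi$. There is $A_1=A_1(\Xi,R)$, independent of $K$, such that
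\[
\int_0^{T_1}\|a\|_2^2\d t\le A_1
\]
whenever $\eps$ is small in terms of $K$.
\end{lemma}

The proofs are in \S\ref{S5.3} and \S\ref{S5.4}.

\begin{proposition}\label{Plow}
There is $A_0$, independent of $K$, such that \eqref{Kbd} implies $\int_0^{T_1}\Lambda\d t\le A_0$ whenever $\eps$ and $d$ are small in terms of $K$.
\end{proposition}

\begin{proof}
For small $\eps+d$, Lemmas \ref{Lfluid} and \ref{Lslow} provide a constant $\Xi$ independent of $K$. By \eqref{split},
\[
\|B\|_2+[\PP G]\lesssim\|U\|_2+\|a\|_2+|\bar\rho| .
\]
Here $\bar\rho$ is constant, is bounded by $CR$, and vanishes if $T=\infty$. By Lemma \ref{Lac}, the right-hand side is bounded in $L^2(0,T_1)$ independently of $K$.

For the fields, \eqref{agmon} gives
\[
\|(E,B)\|_{W^{1,\infty}}^2\lesssim\|U_0\|_3^2+\|U-U_0\|_2\big(\D_s^{1/2}+\|U_0\|_3\big).
\]
The time integral of the last term is at most $C_K(\eps+d)$.

Finally, let $\psi=(\w G^\perp,\w\nabla_vG^\perp)$. Then $\|\psi\|_2\lesssim\|G\|_{X^3(0)}$. Since $l\ge2$, an integration by parts in $v$ gives $\|\psi\|_1^2\lesssim\|G^\perp\|_1\|G\|_{X^3(0)}$. By \eqref{agmon} and H\"older's inequality,
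\[
\int_0^{T_1}[G^\perp]^2\d t\lesssim\int_0^{T_1}\|G^\perp\|_1^{1/2}\|G\|_{X^3(0)}^{3/2}\d t\le C_K\eps^{1/2}.
\]
Each contribution that depends on $K$ is thus at most one for small $\eps$ and $d$.
\end{proof}

\subsection{Closing the bounds: proof of Theorem \ref{thm1}}

The following local result is proved in Appendix \ref{AppB}.

\begin{lemma}\label{Lloc}
Fix $\eta$ and $K$, and let $\eps$ be small in terms of them. Suppose that data at time $t_0$ satisfy $\tn G_s^2+\|(E,B)\|_s^2\le K$, with $q(t_0)\in[q_0/2,q_0]$. Then on some interval $[t_0,t_0+\tau]$ there are a solution and an admissible $q$ with $\tn G_s^2+\|(E,B)\|_s^2\le4K$. For fixed $\eps,\eta,K$, the time $\tau$ is bounded below when $t_0$ is bounded. Nonnegativity of $F^\pm$ is preserved. Solutions that obey a given bound of the form \eqref{est1} are unique for small $\eps$.
\end{lemma}

We choose the constants in the following order. Take $A_0$ from Proposition \ref{Plow} and put $A=A_0+1$. Take $\eta$ and $K$ from Proposition \ref{Phigh}. Finally take $\eps_0\le1/(4K)$ and $d_0$ so small that both propositions and Lemma \ref{Lloc} apply.

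Suppose that the solution has been constructed on $[0,t_0]$, and that \eqref{Kbd}, $q\ge q_0/2$ and $\int_0^{t_0}\Lambda\le A_0$ hold there. This is true for $t_0=0$. Extend the solution by Lemma \ref{Lloc}. On the new interval $\Lambda\le C_\eta K$, so we may shorten $\tau$ to ensure $\int_{t_0}^{t_0+\tau}\Lambda\le1$. Then \eqref{boot} holds for all $T_1\le t_0+\tau$ with $T_1<T$. Proposition \ref{Phigh} restores \eqref{Kbd} and $q\ge q_0/2$, and Proposition \ref{Plow} restores $\int\Lambda\le A_0$. Repeating this step covers $[0,T)$ and proves \eqref{est1}.

Lemma \ref{Lslow} gives \eqref{est2} and the second bound in \eqref{est3}. By \eqref{G}, \eqref{est1} and \eqref{tri1},
\[
\|\p_tG^\perp+\tfrac1{\eps^2}\LL G^\perp\|_{s-1}\le C/\eps .
\]
With \eqref{coer} this yields $\ddt\|G^\perp\|_{s-1}^2+\frac c{\eps^2}\|G^\perp\|_{s-1}^2\le C$, and hence the first bound in \eqref{est3}. \qed

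\subsection{The remainder: proof of Theorem \ref{thm2}}

Theorem \ref{thm1} applies with $d=O(\eps)$ and a suitable $R$. We keep the weight $q(t)$ from its proof. By that proof and Lemma \ref{Lfluid},
\[
\chi=\big(\Lambda+\D_s(G,E,B)+\mathsf D_{s+2}(U_0)\big)^{1/2}
\]
is bounded in $L^2(0,T)$, uniformly in $\eps$.

By Lemmas \ref{Lgamma} and \ref{LK}, each of $G_0$, $G_1$ and $S_*$ is a finite sum of products of a function of $(t,x)$ and an element of $\mathscr S$. The coefficients of $G_1$ contain at most one derivative of $(u_0,\theta_0,n_0)$, and none of $(E_0,B_0)$. Also $\|\p_tU_0\|_{s+1}\le C\chi$. Hence the coefficients of $G_0$ and $G_1$ are bounded in $H^{s+1}$ by $C\min(1,\chi)$. With \eqref{PS} we get
\[
\|S_*\|_{X^s(q_0)}\le C\chi,\qquad\|\PP S_*\|_s\le C\eps\chi .
\]

The difference $(H,\ee,\bb)=(G-G_*,E-E_0,B-B_0)$ satisfies the system of Lemma \ref{Llin} with
\[
N=\tfrac1\eps\big(\GG(G,G)-\GG(G_*,G_*)\big)-\F_{E,B}H-\F_{\ee,\bb}G_*-S_* .
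\]
Write $\E=\E_s(H,\ee,\bb)$, $\D=\D_s(H,\ee,\bb)$ and $y^2=\E+\tn H_s^2+\eps^2$. Initially $y\le C\eps$.

The collision term equals $\frac1\eps(\GG(H,H)+\GG(G_*,H)+\GG(H,G_*))$. So \eqref{wG} shows that \eqref{relax} holds with $\phi=C\eps\|(\ee,\bb)\|_s+C\eps^2\chi$. Therefore
\begin{equation}\label{yE}
y(t)^2\le C\eps^2+C\sup_{[0,t]}\E .
\end{equation}

We claim that $|(N,H)_s|\le C\chi y\D^{1/2}$. The collision term is orthogonal to $\ker\LL$, and \eqref{tri1} applies with $\|G\|_{s,\nu}+\|G_*\|_{s,\nu}\le C\chi$. For $\F_{E,B}H$ we use Lemma \ref{Lforce} and the bound
\[
\|(E,B)\|_s\big([H]+\|H\|_s\big)\le\big(\|(E_0,B_0)\|_s+\|(\ee,\bb)\|_s\big)\,C\min(y,\chi)\le C\chi y .
\]
The only singular part of $\F_{\ee,\bb}G_*$ is $\frac1\eps\TT\Omega_\bb G_0$, and it pairs only with $H^\perp$ by \eqref{cancel}. Lastly, $|(S_*,H)_s|\le C\eps\chi\|H\|_s+C\chi\|H^\perp\|_s$. This proves the claim.

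By \eqref{tri2}, $\eps\|N\|_{s-1,*}\le C\chi y$. If $T=\infty$, subtracting \eqref{norm0} from \eqref{norm} gives $\bar\bb=0$ and $|\overline{\PP H}|_2\le C\chi y$, because $\rho_1$ and $u_1$ have mean zero. Lemma \ref{Llin} now yields
\[
\ddt\widetilde\E_s(H,\ee,\bb)+c\D\le C(\iota+\chi^2)y^2 .
\]
By \eqref{yE} and Gr\"onwall's lemma, $\sup y^2+\int_0^T\D\le C\eps^2$. Division by $\eps^2$ completes the proof. \qed

\section{Detailed Proofs of Lemmas}\label{S5}

\subsection{Dissipation and the Lorentz force: proof of Lemmas \ref{Llin}--\ref{Lforce}}\label{S5.1}

\begin{proof}[Proof of Lemma \ref{Llin}]
Here $f,h,\rho,u,\theta,n,j$ refer to $H$. In the energy identity the electric term cancels against the current in Maxwell's equations. So \eqref{coer} gives
\begin{equation}\label{basic}
\ddt\E_m+\tfrac c{\eps^2}\|H^\perp\|_{m,\nu}^2\le2(N,H)_m .
\end{equation}
Put
\[
\mathfrak r=\tfrac1\eps\|H^\perp\|_m+\eps\|N\|_{m-1,*},\qquad
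\mathfrak p^2=\|\nabla(\rho,u,\theta)\|_{m-1}^2+\|n\|_m^2+\|(\ee,\bb)\|_{m-1}^2 .
\]
Let $\simeq$ denote equality up to a term whose $H^{m-1}$ norm is $O(\mathfrak r)$. Testing the equation with $\eps Z$ and with $\eps$ times the collision invariants, and using Amp\`ere's law, we get
\begin{gather*}
\eps\p_t\langle\widehat\A,f\rangle\simeq-\mu\Sigma(u),\qquad
\eps\p_t\langle\widehat\B,f\rangle\simeq-\tfrac52\kappa\nabla\theta,\qquad
\eps\p_t\langle\widehat\Phi,h\rangle\simeq\sigma(\ee-\tfrac12\nabla n),\\
\eps\p_t\rho\simeq-\div u,\quad\eps\p_tu\simeq-\nabla(\rho+\theta),\quad
\eps\p_t\theta\simeq-\tfrac23\div u,\quad\eps\p_tn\simeq0,\quad\p_t\ee\simeq\nabla\times\bb .
\end{gather*}
Define
\begin{gather*}
I_1=\eps(\langle\widehat\A,f\rangle,\nabla u)_{m-1}+\eps(\langle\widehat\B,f\rangle,\nabla\theta)_{m-1}
-\eps(\langle\widehat\Phi,h\rangle,\ee-\tfrac12\nabla n)_{m-1},\\
I_2=\eps(u,\nabla(\rho+\theta))_{m-1},\qquad I_3=-(\ee,\nabla\times\bb)_{m-2}.
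\end{gather*}
All three are $O(\E_m)$. The first factors in $I_1$ depend only on $H^\perp$. When $\p_t$ falls on a second factor, we move the gradient or curl onto the first, and the resulting term is $O(\mathfrak r(\mathfrak r+\mathfrak p))$. We also use
\[
(\Sigma(u),\nabla u)_0\ge\|\nabla u\|_0^2,\qquad
\|\ee-\tfrac12\nabla n\|_0^2=\|\ee\|_0^2+\|n\|_0^2+\tfrac14\|\nabla n\|_0^2,
\]
where the identity comes from $\div\ee=n$. The result is
\begin{align*}
\ddt I_1+c\big(\|\nabla(u,\theta)\|_{m-1}^2+\|\ee\|_{m-1}^2+\|n\|_m^2\big)&\le C\mathfrak r(\mathfrak r+\mathfrak p),\\
\ddt I_2+\|\nabla(\rho+\theta)\|_{m-1}^2&\le\tfrac53\|\div u\|_{m-1}^2+C\mathfrak r\mathfrak p,\\
\ddt I_3+\|\nabla\bb\|_{m-2}^2&\le\|\nabla\times\ee\|_{m-2}^2+C\mathfrak r\mathfrak p .
\end{align*}
For a small $c_1>0$, the sum $I=I_1+c_1(I_2+I_3)$ therefore satisfies $\ddt I+c\mathfrak p^2\le C(\mathfrak r^2+|\bar\bb|^2)$. Add a small multiple of this inequality to \eqref{basic}, and apply Poincar\'e's inequality to $(\rho,u,\theta)$.
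\end{proof}

\begin{proof}[Proof of Lemma \ref{Lforce}]
Let $|\alpha|\le m$. The operators $\Omega_B$ and $E\cdot\nabla_v$ are antisymmetric, so
\[
|(\F_{E,B}\p^\alpha H,\p^\alpha H)_0|\lesssim\|E\|_{L^\infty}\|\w H\|_m\|H\|_m .
\]
Apply \eqref{moser} at order $m-1$ to $\nabla(E,B)$ and $(\w H,\w\nabla_vH)$. This gives
\[
\|[\p^\alpha,\Omega_B]H\|_0+\|[\p^\alpha,E\cdot(\nabla_v-\tfrac v2)]H\|_0
\lesssim\|(E,B)\|_{W^{1,\infty}}\|H\|_{X^m(0)}+\|(E,B)\|_m[H].
\]
This suffices for the electric commutator, and for the magnetic one paired with $\frac1\eps\p^\alpha H^\perp$. It remains to pair the magnetic commutator with $\frac1\eps\PP\p^\alpha H$. By \eqref{cancel} only $H^\perp$ contributes. After an integration by parts in $v$, \eqref{moser} gives
\[
\|\PP\TT[\p^\alpha,\Omega_B]H^\perp\|_0\lesssim\|\nabla B\|_{L^\infty}\|H^\perp\|_{m-1}+\|B\|_m\|H^\perp\|_2 .
\]
Multiplying by $\frac1\eps\|H\|_m$ completes the proof.
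\end{proof}

\subsection{Mixed derivative estimates: proof of Lemma \ref{Lweight}}\label{S5.2}

The weights $w_k$ do not increase with $k$. So Lemma \ref{LK} gives \eqref{wK} with $\frac18+C\delta$ in place of $\frac14$, where $C$ does not depend on $\eta$.

For \eqref{wG}, expand a derivative of order $k$ by \eqref{leib}, and apply \eqref{tri1}. In each product one factor, of order $k_1$, carries the weight $w_k$. The other, of order $k_2\le k-k_1$, carries only $\tilde w\le w_m$. The first can bear $k-k_1$ further spatial derivatives and the second $m-k_2$. These numbers add up to at least $m\ge2$, so \eqref{prod} applies.

For \eqref{wT}, apply $\p^\alpha_\beta$ with $|\alpha|+|\beta|=k\le m$. Test with $\eta^{2|\alpha|}\delta^{2|\beta|}w_k^2\p^\alpha_\beta H$ and sum. The principal terms are
\[
\tfrac12\ddt\tn H_m^2-q'\tn H_{m,\w^2}^2+\tfrac1{\eps^2}\tn H_{m,\nu}^2 .
\]
The terms $v\cdot\nabla_x\p^\alpha_\beta H$ and $\Omega_B\p^\alpha_\beta H$ contribute nothing, since $w_k$ is radial. Let $\alpha'$ be the spatial derivative that falls on a field. The other terms form three groups.

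(a) The commutator with $\nu$ contributes at most $C\delta\eps^{-2}\tn H_{m,\nu}^2$, with $C$ independent of $\eta$. We fix $\delta$ so that $C\delta\le\frac1{16}$, both here and in the proof of \eqref{wK}.

(b) Two kinds of terms lose a power of $\w$ at top order. They are the electric term $E\cdot(\nabla_v-\frac v2)\p^\alpha_\beta H$, and the magnetic terms
\[
\tfrac1\eps(v\times\p^{\alpha'}B)\cdot\nabla_v\p^{\alpha-\alpha'}_\beta H,\qquad|\alpha'|=1 .
\]
In the first we integrate by parts and use $|\nabla_vw_k|\le C\w w_k$. In the second an $x$-derivative has become a $v$-derivative, which gains the factor $\eta/\delta$. If $\eps\le\eta$, their total contribution is at most
\[
C\tfrac\eta\eps\|(E,B)\|_{W^{1,\infty}}\tn H_{m,\w}^2,
\]
with $C$ independent of $\eta$. If $\gamma=1$, this is at most $\frac1{16\eps^2}\tn H_{m,\nu}^2$ for small $c_\eta$. If $\gamma<1$, it is at most
\[
\tfrac1{16\eps^2}\tn H_{m,\nu}^2+C_0\eta^2\|(E,B)\|_{W^{1,\infty}}^2\tn H_{m,\w^2}^2 .
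\]
This defines $C_0$, and the last term is absorbed thanks to \eqref{adm}.

(c) The remaining terms contribute at most $C_\eta\eps^{-1}(1+\|(E,B)\|_s)\tn H_{m,\nu}^2$. This is clear for the transport commutator, which has order $k$ and no growth in $v$. In the force terms we place $\p^{\alpha'}(E,B)$ in $H^{s-|\alpha'|}$ and use \eqref{prod}, as follows.

A term without a factor $v$ contains a derivative of $H$ of order at most $\min(k,k+1-|\alpha'|)$. It can bear $(|\alpha'|-1)_+$ further spatial derivatives with the weight $w_k$.

A term with a factor $v$ is either magnetic with $|\alpha'|\ge2$, or electric with $|\alpha'|\ge1$. After $|\alpha'|-2$, respectively $|\alpha'|-1$, further spatial derivatives, its order is at most $k-1$. We then use $\w w_k=\w^\gamma w_{k-1}\sim\nu w_{k-1}$.

In every case the two Sobolev indices add up to at least $s-2\ge2$, as \eqref{prod} requires.

For small $c_\eta$, the three groups use less than a quarter of $\eps^{-2}\tn H_{m,\nu}^2$. This proves \eqref{wT}. Only $l\ge0$ was used, so the constants can be chosen to serve for $l-2$ as well. \qed

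\subsection{The slow part: proof of Lemma \ref{Lslow}}\label{S5.3}

All time norms are taken on $[0,T_1]$. By \eqref{Kbd}, $(G,E,B)$ is bounded in $L^\infty H^s$. Also $G$, $\frac1\eps G^\perp$, $\Pi$, $\Theta$, $j$ are bounded in $L^2H^s$, and $(E,B)$ is bounded in $L^2H^{s-1}$. Hence the exact equations \eqref{Max}, \eqref{cons}, \eqref{slow} and \eqref{fast} give
\begin{equation}\label{dt}
\|S\|_{L^2H^{s-1}}+\|\eps\p_ta\|_{L^2H^{s-1}}+\|\p_tU\|_{L^2H^{s-2}}\le C_K .
\end{equation}

\noindent\textbf{Step 1. Kinetic errors.}
Call a \emph{kinetic error} any expression $\eps\p_tY_1+Y_2$ with
\begin{equation}\label{kin}
\|Y_1\|_{L^\infty H^s}\le C_K,\qquad\|Y_1\|_{L^2H^s}+\|Y_2\|_{L^2H^{s-1}}\le C_K\eps .
\end{equation}
Since $Z\in\mathscr S$, \eqref{tri2} gives $\|\langle Z,\mathcal R\rangle\|_{s-1}\le C_K(\|G^\perp\|_s+\eps\|G\|_s)$. So the last two terms of \eqref{flux} form a kinetic error. The term $\eps E\cdot j$ is one as well. The product of a kinetic error with $B$ is again one, because $\p_tB$ is bounded in $L^\infty H^{s-1}$.

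We also need a larger class. Write $X\in\mathscr R^m$ if $X=\p_tX_1+X_2$ with
\[
\|X_1\|_{L^\infty H^m}+\|X_1\|_{L^2H^{m+1}}+\|X_2\|_{L^2H^{m-1}}\le C_K\eps .
\]
Kinetic errors belong to $\mathscr R^{s-1}$, and a spatial derivative maps $\mathscr R^m$ into $\mathscr R^{m-1}$.

\smallskip\noindent\textbf{Step 2. Terms containing $a$.}
The operator $\mathcal W$ is invertible on pairs made of a mean-free function and a gradient, and its inverse gains one derivative. By \eqref{fast},
\[
a=-\eps\p_t\mathcal W^{-1}a+\eps\mathcal W^{-1}S .
\]
This proves the bound on $\int_0^ta$. It also shows that $a\in\mathscr R^s$, and hence $\Delta p\in\mathscr R^{s-2}$.

Let $\varphi$ be a product of components of $U$. It is bounded in $L^\infty H^s$, and $\p_t\varphi$ is bounded in $L^2H^{s-2}$ by \eqref{dt}. Therefore
\[
\varphi a=-\eps\p_t(\varphi\mathcal W^{-1}a)+\eps\,\p_t\varphi\,\mathcal W^{-1}a+\eps\varphi\mathcal W^{-1}S\in\mathscr R^{s-1}.
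\]
For the quadratic terms, \eqref{fast} gives
\begin{align*}
\tfrac53z\div z+\tfrac12\nabla p^2&=-\eps\p_t(pz)+\eps(S_pz+pS_z),\\
\div(pz)&=-\tfrac\eps2\p_t\big(\tfrac35p^2+|z|^2\big)+\eps\big(\tfrac35pS_p+z\cdot S_z\big).
\end{align*}
As $z$ is a gradient, $\Ler\div(z\otimes z)=\Ler(z\div z)$. So $\Ler\div(z\otimes z)$ and $\div(pz)$ belong to $\mathscr R^{s-1}$.

\smallskip\noindent\textbf{Step 3. Comparison with $U_0$.}
Insert \eqref{flux}, $u=\tilde u+z$ and $\theta=\vartheta+\frac25p$ into \eqref{slow} and \eqref{Max}. By Steps 1 and 2, $U$ solves \eqref{linfl} with
\[
F=\mathcal N(U)+(X^u,X^\theta,X^E,0),\qquad X^u,X^\theta\in\mathscr R^{s-2},\quad X^E\in\mathscr R^{s-1}.
\]
Let $m=s-2$, and set
\[
V=(X_1^u,X_1^\theta,\div X_1^E,X_1^E,0),\qquad Y=U-U_0-V .
\]
Then $\|V\|_{L^\infty H^m}+\|V\|_{L^2H^{m+1}}\le C_K\eps$. The function $Y$ solves \eqref{linfl} with $F=\mathcal N(U)-\mathcal N(U_0)+F'$. Here $F'$ consists of the terms $X_2$ and of the spatial part of \eqref{linfl} applied to $-V$, so that $\int\|F'\|_{(m)}^2\le C_K\eps^2$.

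Put $\chi=\|U\|_m+\|U_0\|_m$, which is bounded in $L^2\cap L^\infty$. If $T=\infty$, then \eqref{norm} and \eqref{norm0} bound the means in Lemma \ref{Llinfl} by $C(\chi\|U-U_0\|_0+\eps\chi^2+\|V\|_0)$. If $T<\infty$, they are bounded by $\|Y\|_0$. By that lemma and \eqref{lip},
\[
\ddt\mathsf E_m(Y)+c\|Y\|_m^2\le C_K(\iota+\chi^2)\|Y\|_m^2+C_K\big(\|F'\|_{(m)}^2+\|V\|_m^2+\eps^2\chi^2\big).
\]
Since $\|Y(0)\|_m\le d+C_K\eps$, Gr\"onwall's lemma completes the proof. \qed

\subsection{The acoustic part: proof of Lemma \ref{Lac}}\label{S5.4}

For acoustic pairs we use the scalar product $\int(\frac35pp'+z\cdot z')\d x$, for which $\mathcal W$ is antisymmetric. Recall that $a$ has mean zero.

\smallskip\noindent\textbf{Step 1. Energy inequalities.}
Inserting \eqref{flux} into $S$ gives
\[
S=\big(\tfrac23\kappa\Delta p,\ \tfrac43\mu\Delta z\big)
-\big(\tfrac23\div(pz),\ (I-\Ler)\div(z\otimes z-\tfrac13|z|^2I)\big)+S'+S''.
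\]
The term $S''$ is a sum of kinetic errors and of their first derivatives. The term $S'$ collects $\frac53\kappa\Delta\vartheta$, the divergences of products of $U$ with $U$ or $a$, and the force $\frac12(nE+J\times B)$, suitably projected. It is at most linear in $a$, and \eqref{prod} gives
\[
\|S'\|_{r-1}\le C\|U\|_2(1+\|U\|_2)^2(1+\|a\|_r),\qquad r=0,1 .
\]
Test \eqref{fast} with $(-\Delta)^ra$ and integrate over $[0,t]$. For $|\alpha|\le1$,
\[
\int_0^t\big(\eps\p_t\p^\alpha Y_1,\Delta^ra\big)_0
=\eps\big(\p^\alpha Y_1,\Delta^ra\big)_0\Big|_0^t-\int_0^t\big(\p^\alpha Y_1,\Delta^r\eps\p_ta\big)_0 .
\]
So \eqref{dt} and \eqref{kin} show that $S''$ contributes at most $C_K\eps$. We obtain
\begin{equation}\label{aen}
\begin{aligned}
\|\nabla^ra(t)\|_0^2+c\int_0^t\|\nabla^{r+1}a\|_0^2
\le{}&CR^2+C_\Xi\int_0^t\|U\|_2^2\big(1+\|\nabla^ra\|_0^2\big)\\
&+2\int_0^t\mathcal C_r+C_K\eps,
\end{aligned}
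\end{equation}
where
\[
\mathcal C_r=\int_{\T}\Big(\tfrac25pz\cdot\nabla(-\Delta)^rp+(z\otimes z-\tfrac13|z|^2I):\nabla(-\Delta)^rz\Big)\d x .
\]

\smallskip\noindent\textbf{Step 2. Decomposition into waves.}
Let $\xi=(k,\tau)$ range over the pairs with $k\in\mathbb Z^3\setminus\{0\}$ and $\tau=\pm|k|$. Put $\omega(\xi)=k/\tau\in\mathbb S^2$ and $c_*=\sqrt{5/3}$. The functions $2^{-1/2}(c_*,\omega(\xi))e^{ik\cdot x}$ form an orthonormal basis of the acoustic pairs. They are eigenfunctions of $\mathcal W$ with eigenvalues $ic_*\tau$. So the coefficients of $a$ satisfy
\begin{equation}\label{modes}
\p_ta_\xi+\tfrac{ic_*\tau}\eps a_\xi=S_\xi .
\end{equation}
Writing $\omega_i=\omega(\xi_i)$ and using $k_3=\tau_3\omega_3$, we find
\[
\mathcal C_r=\sum_{k_1+k_2+k_3=0}i\,\tau_3^{2r+1}\,P(\omega_1,\omega_2,\omega_3)\,a_{\xi_1}a_{\xi_2}a_{\xi_3}
\]
for a fixed polynomial $P$. Split this sum as $\mathcal C_r^{\rm res}+\mathcal C_r^{\rm osc}$, according to whether $\tau_1+\tau_2+\tau_3$ vanishes or not.

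\smallskip\noindent\textbf{Step 3. Oscillating terms.}
Let $\lambda\ge1$, and consider first the triples with $\max|k_i|>\lambda$. The second largest frequency is at least half the largest. So $|k_3|^3$ is at most $4/\lambda$ times the product of the squares of these two frequencies. By Young's convolution inequality, these triples contribute at most
\[
C\lambda^{-1}\|a\|_2^2\sum_\xi|a_\xi|\le C\lambda^{-1}\|a\|_2^3,
\]
whose time integral is at most $C_K/\lambda$.

Only finitely many triples remain. For each of them, \eqref{modes} gives
\[
\tfrac{ic_*}\eps(\tau_1+\tau_2+\tau_3)a_{\xi_1}a_{\xi_2}a_{\xi_3}
=-\p_t(a_{\xi_1}a_{\xi_2}a_{\xi_3})+S_{\xi_1}a_{\xi_2}a_{\xi_3}+a_{\xi_1}S_{\xi_2}a_{\xi_3}+a_{\xi_1}a_{\xi_2}S_{\xi_3}.
\]
The time integral of the right-hand side is bounded by $C_K$, by \eqref{Kbd} and \eqref{dt}. Hence
\[
\sup_{t\le T_1}\Big|\int_0^t\mathcal C_r^{\rm osc}\Big|\le\frac{C_K}\lambda+C_{K,\lambda}\,\eps\le1,
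\]
if we choose first $\lambda$ large and then $\eps$ small.

\smallskip\noindent\textbf{Step 4. Resonant terms.}
For a resonant triple, $|k_1+k_2|^2=(\tau_1+\tau_2)^2$. This means $\omega_1\cdot\omega_2=1$, and so $\omega_1=\omega_2=\omega_3$. The factor $P$ is then symmetric in the three indices. When $r=0$, symmetrization replaces $\tau_3$ by $\frac13(\tau_1+\tau_2+\tau_3)=0$. Thus
\[
\mathcal C_0^{\rm res}=0 .
\]

For $r=1$, fix a direction $\omega$, and let $a^\omega$ be the sequence of coefficients with $\omega(\xi)=\omega$. These $\xi$ are the nonzero integer multiples of a single one, so $\sum\tau^{-2}\le\pi^2/3$ along them. It follows that
\[
\|a^\omega\|_{\ell^1}\le C\|\tau a^\omega\|_{\ell^2}\le C\|\nabla a\|_0,
\]
uniformly in $\omega$. Use $|\tau_3|^3\le\tau_3^2(|\tau_1|+|\tau_2|)$, Young's inequality on each line, and the Cauchy-Schwarz inequality in $\omega$. This gives
\[
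|\mathcal C_1^{\rm res}|\le C\sum_\omega\|a^\omega\|_{\ell^1}\|\tau a^\omega\|_{\ell^2}\|\tau^2a^\omega\|_{\ell^2}
\le C\|\nabla a\|_0^2\|\nabla^2a\|_0 .
\]

\smallskip\noindent\textbf{Step 5. Conclusion.}
Take $C_K\eps\le1$. With $r=0$, \eqref{aen} and Gr\"onwall's lemma bound $\int\|\nabla a\|_0^2$ in terms of $\Xi$ and $R$ only. With $r=1$, \eqref{aen} gives
\[
\|\nabla a(t)\|_0^2+\tfrac c2\int_0^t\|\nabla^2a\|_0^2
\le C_{\Xi,R}+C_\Xi\int_0^t\big(\|U\|_2^2+\|\nabla a\|_0^2\big)\|\nabla a\|_0^2 .
\]
A second use of Gr\"onwall's lemma gives the constant $A_1(\Xi,R)$. \qed

\appendix

\section{Estimates on the NSFM System}\label{AppA}

\begin{proof}[Proof of Lemma \ref{Llinfl}]
For $u$ and $\theta$, use the energy inequality of the heat equation and Poincar\'e's inequality. Put $E^\sharp=E-\frac12\nabla n$, so that $\p_tn=\div(F_3-\sigma E^\sharp)$. Then
\[
\tfrac12\ddt\big(\|(E,B)\|_m^2+\tfrac12\|n\|_m^2\big)+\sigma\|E^\sharp\|_m^2=(F_3,E^\sharp)_m+(F_4,B)_m,
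\]
and $\|E^\sharp\|_m^2=\|E\|_m^2+\|n\|_m^2+\frac14\|\nabla n\|_m^2$. Moreover,
\[
-\ddt(E,\nabla\times B)_{m-1}+\tfrac12\|\nabla B\|_{m-1}^2\le C\big(\|E^\sharp\|_m^2+\|F\|_{(m)}^2\big).
\]
Add a small multiple of the second relation to the first, and use Young's and Poincar\'e's inequalities.
\end{proof}

In the next two proofs we write $Y=(u,\theta,n,E,B)$ for $U_0$, and $J'=\sigma(E^\sharp+u\times B)$. The energy identity of \eqref{NSFM} is
\begin{equation}\label{L2}
\ddt\big(\|(u,\theta)\|_0^2+\tfrac12\|(E,B)\|_0^2+\tfrac14\|n\|_0^2\big)
+2\mu\|\nabla u\|_0^2+2\kappa\|\nabla\theta\|_0^2+\tfrac1\sigma\|J'\|_0^2=0 .
\end{equation}
Under \eqref{norm0} we have $(\bar u\times B,E)_0=2|\bar u|^2$. Testing the definition of $J'$ with $E$ therefore gives
\[
\|E\|_0^2+\tfrac12\|n\|_0^2+2|\bar u|^2=\big(\tfrac1\sigma J'-(u-\bar u)\times B,E\big)_0,
\]
and so
\begin{equation}\label{ubar}
|\bar u|\lesssim\|J'\|_0+\|(u-\bar u)\times B\|_0 .
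\end{equation}
Finally, $nE+J\times B=\frac1\sigma nJ'+J'\times B+\frac14\nabla n^2$. Lemma \ref{Llinfl} thus gives
\begin{equation}\label{Hm}
\begin{gathered}
\ddt\mathsf E_m+c\,\mathsf D_m\lesssim\|u\otimes Y\|_m^2+\|J'\otimes Y\|_{m-1}^2+|(\bar u,\bar\theta,\bar B)|^2,\\
\|J'\|_m^2\lesssim\mathsf D_m+\|u\otimes Y\|_m^2 .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma \ref{Lfluid}]
By \eqref{L2}, and by \eqref{ubar} and \eqref{H1} if $T=\infty$, the function
\[
\phi=\|u\|_0^2+\|J'\|_0^2+|(\bar\theta,\bar B)|^2
\]
is integrable on $(0,T)$. Splitting the Fourier weight between the two factors and using \eqref{prod}, we have
\begin{align*}
\|u\otimes Y\|_m&\lesssim\|u\|_{m+3/4}\|Y\|_1+\|u\|_{7/4}\|Y\|_m,\\
\|J'\otimes Y\|_{m-1}&\lesssim\|J'\|_{m-1/4}\|Y\|_1+\|J'\|_{3/4}\|Y\|_m .
\end{align*}
Since $\|Y\|_1$ is bounded, the first term of each line can be interpolated between the dissipation and $\phi$. Hence \eqref{Hm} gives
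\[
\ddt\mathsf E_m+c\big(\mathsf D_m+\|J'\|_m^2\big)\le C\phi+C\big(\|u\|_2^2+\|J'\|_1^2\big)\mathsf E_m .
\]
When $m=1$ the two terms in each product estimate coincide, so the last term can be omitted. This shows that $\|u\|_2^2+\|J'\|_1^2$ is integrable. Gr\"onwall's lemma and the continuation criterion then give the claim for $m\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to bound $\|Y\|_1$ on the maximal interval of existence. Lemma \ref{Lfluid} then shows that this interval is infinite.

In case (2), \eqref{norm0} and the product estimates above bound the right-hand side of the first line of \eqref{Hm}, with $m=1$, by $C\mathsf E_1(1+\mathsf E_1)\mathsf D_1$. So $\mathsf E_1$ does not increase if it is small initially.

In case (1) we use a logarithmic estimate, in the spirit of Masmoudi's theorem \cite{Mas10} for the planar system without charge density. By uniqueness, $Y$ does not depend on $x_3$. Put $y=e+\mathsf E_1$ and $\psi=\|\nabla u\|_0^2+\|J'\|_0^2$. By \eqref{L2}, $\psi$ is integrable and $\|Y\|_0$ is bounded. The planar inequality $\|\varphi\|_{L^4}^2\lesssim\|\varphi\|_0\|\varphi\|_1$ gives, for any $c_1>0$,
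\begin{align*}
\|u\otimes Y\|_1^2&\le c_1\mathsf D_1+C_{c_1}\big(\psi+\|u\|_{L^\infty}^2\big)y,\\
\|J'\otimes Y\|_0^2&\le c_1\|J'\|_1^2+C_{c_1}\psi y .
\end{align*}
By \eqref{ubar}, and by splitting the planar Fourier series of $u-\bar u$ at a frequency $\lambda\ge2$,
\[
\|u\|_{L^\infty}^2\lesssim\psi+\|u-\bar u\|_{L^\infty}^2\lesssim\psi\ln\lambda+\lambda^{-2}\mathsf D_1 .
\]
Fix $c_1$ small, and let $\lambda^2$ be a large constant times $y$. Then \eqref{Hm} gives $y'\le C\psi\,y\ln y$. Hence $\ln\ln y$ is bounded.
\end{proof}

\section{Local Solutions: Proof of Lemma \ref{Lloc}}\label{AppB}

We use the positivity-preserving iteration of \cite{Guo03}. Write $\GG=\GG_{\rm gain}-\GG_{\rm loss}$. Start from $G^0=0$ and $(E^0,B^0)=(E,B)(t_0)$. With the given data at $t_0$, solve
\begin{multline*}
\big(\p_t+\tfrac1\eps v\cdot\nabla_x+\F_{E^k,B^k}+\tfrac\nu{\eps^2}\big)G^{k+1}\\
=\tfrac1{\eps^2}\K G^k+\tfrac1\eps E^k\cdot v\sM\TT_1
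+\tfrac1\eps\GG_{\rm gain}(G^k,G^k)-\tfrac1\eps\GG_{\rm loss}(G^{k+1},G^k),
\end{multline*}
and let $(E^{k+1},B^{k+1})$ solve the two evolution equations of \eqref{Max} with the current $j^k$. For the densities this is a linear transport equation with absorption and a nonnegative gain term. It is solved along characteristics and preserves nonnegativity.

If $\gamma<1$, let $q$ be affine with slope
\[
-C_0\eta^2\|(E,B)(t_0)\|_{W^{1,\infty}}^2-\tfrac3{16}q_0e^{-t_0}.
\]
As long as the iterates are bounded, their fields are uniformly Lipschitz in time with values in $H^{s-1}\subset W^{1,\infty}$. So $q$ is admissible for all of them if $\tau$ is small.

On $[t_0,t_0+\tau]$ set
\[
y_k=\max\Big\{\sup\big(\tn{G^k}_s^2+\|(E^k,B^k)\|_s^2\big),\ \tfrac1{\eps^2}\int\tn{G^k}_{s,\nu}^2\d t\Big\}.
\]
Suppose that $y_k\le4K$ and that $\eps\sqrt K$ is small in terms of $\eta$. Use Lemma \ref{Lweight}, the bound on the loss part in Lemma \ref{Lgamma}, and the energy identity for Maxwell's equations. They give
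\[
y_{k+1}\le K+\tfrac12y_k+C\tau\eps^{-2}(y_k+y_{k+1}).
\]
Thus $y_k\le4K$ for all $k$, if $\tau$ is small.

Let $y_k'$ be the same quantity for the difference of the iterates $k+1$ and $k$, taken at order $m=2$ and with $l-2$ in place of $l$. The new source is $\F_{E^k-E^{k-1},B^k-B^{k-1}}G^k$. It costs one derivative and one factor $\w$. Both are available, since $s\ge3$ and $\w^{-1}w_i\le w_{i+1}$. The same estimates give
\[
y_k'\le\tfrac12y_{k-1}'+C_{\eps,K}\,\tau(y_{k-1}'+y_k').
\]
So the iteration converges for small $\tau$. The limit solves the system and inherits the bounds by weak lower semicontinuity. The divergence constraints propagate by conservation of charge. Uniqueness follows from the same difference estimate on successive short intervals, with $q$ starting from $q_0/2$ on each.

Finally, \eqref{wT} shows that $\int\tn G_{s,\w}^2\d t$ is locally finite. Each $w_{|\alpha|+|\beta|}\p^\alpha_\beta G$ solves a transport equation whose vector field is divergence free, locally Lipschitz and of linear growth, with a source in $\w^{1/2}L^2$. The energy identities used in this paper are therefore justified up to order $s$, by mollification and a cutoff in $v$. \qed

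\end{document}
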